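# PARTICLE FILTERING AT THE QUASI-MONTE CARLO RATE

Claude

*Autonomous unpublished manuscript*

Consider a state space model with states in $\mathbb R^d$, driven by $s$ independent noise variables per time step, and put $D=d+s$. The usual filters with $N$ particles have errors of order $N^{-1/2}$, and the improvements proved for sequential quasi-Monte Carlo fade as $d$ grows. We construct a particle filter that costs $O(N\log^DN)$ operations per step and estimates the likelihood without bias. For smooth models its error is $N^{-1}$, up to logarithmic factors, in every dimension. For models of class $C^r$ with $r\le D/2$ it attains the minimax exponent $1/2+r/D$. Under the usual mixing condition the rate $N^{-1}$ holds in total variation and uniformly in time, and about $\sqrt T$ particles suffice for the likelihood of $T$ observations. Bounds independent of the dimension and several examples are also given.

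## 1. Introduction.

*The model.* Let $X_0=x_0\in\mathbb R^d$ and
$$X_t=\Gamma_t(X_{t-1},V_t),\qquad t\ge1,$$
where the $V_t$ are independent with a common product law $\lambda$ on $\mathbb R^s$. A random initial state is obtained by letting $\Gamma_1$ ignore its first argument. Given the states, the observations $Y_t$ are independent with densities $b_t(X_t,\cdot)$. We fix the observed values $y_t$ and write $g_t=b_t(\cdot,y_t)$. The quantities to be computed are the filter $\pi_t=\mathcal L(X_t\mid y_1,\dots,y_t)$ and the likelihood $Z_t$ of $y_1,\dots,y_t$.

*Particle filters and their accuracy.* A particle filter approximates $\pi_{t-1}$ by a weighted cloud $\pi^N_{t-1}$ of $N$ points. It draws $N$ pairs (ancestor, noise) from $\pi^N_{t-1}\otimes\lambda$, applies $\Gamma_t$, and weights the results by $g_t$.

With independent draws, the error is asymptotically normal on the scale $N^{-1/2}$ [9, 19]. Douc, Guillin and Najim [12] proved the corresponding moderate deviation principle: for $1\ll b_N\ll\sqrt N$, errors of order $b_N/\sqrt N$ have log-probability of order $-b_N^2$. Such theorems tell how much work buys a given accuracy with a given confidence, and their answer is that accuracy $\epsilon$ costs $\epsilon^{-2}$. For ordinary integrals, quasi-Monte Carlo methods reduce this to $\epsilon^{-1}$, up to logarithms, in every dimension. We ask whether a particle filter can do the same.

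The difficulty is that the noise must be evenly spread *jointly* with an irregular cloud that changes at each step. Array-RQMC [21] and sequential quasi-Monte Carlo [16] sort the cloud and match it with a low-discrepancy point set. For the sort along a Hilbert curve, Gerber and Chopin [16] proved that the mean square error is $o(N^{-1})$. Li, Wang, Deng and Liu [22] obtained $O(N^{-1-4/(d(d+4))})$ for a particular point set. They also showed that no ordering makes the worst-case variance of stratified resampling, over Lipschitz functions, of smaller order than $N^{-1-2/d}$. See [18, Section 2.6] for a recent account.

Other approaches pay $N^2$ operations per step [15], optimize the particle positions [20], or use weighted cubature formulas for diffusions [8]. We know of no earlier unbiased particle filter of nearly linear cost whose proved gain in the exponent does not vanish as $d$ grows.

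*Links with discrepancy theory.* We replace sorting by random two-colorings that split all dyadic boxes almost evenly. Repeated halving by such colorings is the classical transference principle [2], which also underlies kernel thinning [13]. Bansal and Jiang [5] combined it with the sub-Gaussian colorings of [3] to extract quasi-Monte Carlo points from $N^2$ uniform samples; the oversampling is reduced in [14]. The colorings used here are those of Aden-Ali [1], which build on [23].

Our contribution is a way of sampling from $\pi\otimes\lambda$ for an *arbitrary* cloud $\pi$, together with the resulting theory of the filter. Offspring numbers are obtained by halving integer counts. The noise is then built one binary digit at a time, as in a scrambled net [25], but each digit is a coloring balanced against the ancestors and the earlier noise coordinates.

*The main results.* The resulting *balanced filter* evaluates $\Gamma_t$ and $g_t$ only $N$ times per step and needs no knowledge of their smoothness.

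1. For every model with bounded likelihoods it gives an unbiased estimate of $Z_T$, and its error is $o(N^{-1/2})$ [Theorem 3.2(i)].
2. For smooth models on $\mathbb R^d$, including nonlinear Gaussian and stochastic volatility models, the error is at most $C(\log N+u)^\kappa/N$ with probability $1-e^{-u}$ [Theorem 3.2(iv)].
3. For $C^r$ models on a cube the error is $N^{-\min(1/2+r/D,\,1)}$ up to logarithms. When $r\le D/2$ and $s\ge d$, no algorithm has a better exponent [Theorem 3.2(ii) and Proposition 4.3].
4. Under strong mixing, the rate $N^{-1}$ holds for the filter density in $L^1$, uniformly in time. A likelihood estimate with bounded relative variance then costs $T^{3/2}$ up to logarithms, instead of $T^2$ (Theorem 4.1).
5. If the influence of the coordinates decays quickly, the error is at most $CN^{-1+\epsilon}$ with $C$ independent of $d$ (Theorem 4.2).

These are statements about rates. Outside Theorem 4.2 the power of the logarithm grows with $D$, as is usual in quasi-Monte Carlo theory. We make no claim about practical values of $N$, nor about optimality when $r>D/2$.

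Section 2 collects notation and two lemmas. Section 3 defines the filter and proves the bounds at a fixed time. Section 4 treats long horizons, high dimensions and lower bounds, and Section 5 contains the examples.

## 2. Notation, assumptions and preliminary estimates.

2.1. *Notation and the basic assumption.* We write $z=(x,v)\in\mathbb R^D$, number the noise coordinates $d+1,\dots,D$, and put $\lambda=\lambda_{d+1}\otimes\cdots\otimes\lambda_D$. Let $\Lambda_R=[-R,R]^D$ and
$$H_t\psi=(g_t\psi)\circ\Gamma_t,\qquad L_t\psi(x)=\int H_t\psi(x,v)\,\lambda(dv),\qquad L_{t,T}=L_{t+1}\cdots L_T,$$
with $L_{T,T}$ the identity. With $\gamma_T(\psi)=L_{0,T}\psi(x_0)$, we have $Z_T=\gamma_T(1)$ and $\pi_T=\gamma_T/Z_T$.

The symbols $\mathbb P$ and $\mathbb E$ refer to the randomness of the algorithm only. Throughout, $N=2^n$ with $n\ge1$, and constants $C,c$ do not depend on $N$. Elementary operations on real numbers and draws of uniform or normal variables have unit cost.

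ASSUMPTION A-0. For every $t$, $0<g_t\le1$.

Any bounded positive likelihood can be rescaled to satisfy this.

2.2. *The grid norm.* Fix a family $\mathcal S$ of subsets of $\{1,\dots,D\}$ and put
$$J=\sum_{S\in\mathcal S}(2n+2)^{|S|}.\tag{2.1}$$
Except in Section 4.2, we use the *standard choice*, in which the only member of $\mathcal S$ is $\{1,\dots,D\}$. Then $J=(2n+2)^D$.

A *grid function* on $S\in\mathcal S$ has the form
$$G(z)=\sum_{c=(c_j)_{j\in S}}a_c\prod_{j\in S}\mathbf 1_{I_{j,c_j}}(z^j),\tag{2.2}$$
where, for each $j$, the sets $I_{j,1},I_{j,2},\dots$ form a finite partition of $\mathbb R$ into intervals. Its *size* is the Euclidean norm $|a|$.

The *grid norm* $\|F\|$ is the infimum of the numbers $\sigma$ such that $F=\int G_\omega\,m(d\omega)$ pointwise, where $m$ is a probability measure and $(G_\omega)$ is a jointly measurable family of grid functions of size at most $\sigma$. This norm dominates the supremum norm and is countably subadditive.

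For instance, a function on $[0,1]^D$ with continuous mixed derivatives satisfies
$$F=\sum_{S\subset\{1,\dots,D\}}F_S,\qquad F_S(z)=\int_{[0,1]^S}\mathbf 1\{w\le z^S\}\,\partial_SF(w,0)\,dw,\tag{2.3}$$
where $\partial_S=\prod_{j\in S}\partial_j$ and the coordinates outside $S$ are set to $0$. If $S$ is contained in a member of $\mathcal S$, then $\|F_S\|\le\int|\partial_SF(w,0)|\,dw$. So the grid norm is controlled by the Hardy–Krause variation. The next lemma shows that about half as many derivatives are enough.

LEMMA 2.1. *Take the standard choice. Let $r\ge1$ be an integer and let $F\in C^r([0,1]^D)$ have all derivatives of orders $0,\dots,r$ bounded by $1$. There are functions $G_k$, $k\ge0$, such that*
$$\sup_{[0,1]^D}|F-G_k|\le C2^{-kr},\qquad\|G_k\|\le C\sum_{i=0}^k2^{i(D/2-r)},$$
*with $C=C(r,D)$. If $r>D/2$, then for every $F\in C^r(\mathbb R^D)$ and $R\ge1$,*
$$\|F\mathbf 1_{\Lambda_R}\|\le CR^r\max_{|\alpha|\le r}\sup_{\Lambda_R}|\partial^\alpha F|.\tag{2.4}$$

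PROOF. On each dyadic cube $Q$ of side $2^{-k}$, let $G_k$ be the Taylor polynomial of $F$ of degree $r-1$ at the lower corner. Put $G_k=0$ outside $[0,1]^D$, and $G_{-1}=0$. The first bound is Taylor's formula.

On $Q$, the polynomial $G_k-G_{k-1}$ is bounded by $C2^{-kr}$. In the local coordinates $y\in[0,1]^D$ of $Q$ it is therefore $\sum_{|\alpha|<r}a_{Q,\alpha}y^\alpha$ with $|a_{Q,\alpha}|\le C2^{-kr}$. Now $y^\alpha$ is the distribution function of a random vector $\xi\in[0,1]^D$. For fixed $\alpha$ and $\xi$, the function equal to $a_{Q,\alpha}\mathbf 1\{y\ge\xi\}$ on each $Q$ is a grid function of size at most $C2^{kD/2-kr}$. Averaging over $\xi$ and summing over $\alpha$ gives $\|G_k-G_{k-1}\|\le C2^{k(D/2-r)}$.

If $r>D/2$ these norms are summable, so $\|F\mathbf 1_{[0,1]^D}\|\le C$. A change of scale gives (2.4). □

2.3. *An exponential estimate for random signs.*

LEMMA 2.2. *Let $A$ be a finite set of even cardinality. Let $(B)$ be an indexed family of subsets of $A$ such that each $i\in A$ lies in at most $J$ of them. Given the lists of sets containing each element, one can generate in $O(J|A|)$ operations signs $(\varepsilon_i)_{i\in A}$ with $\sum_i\varepsilon_i=0$ and $\mathbb E\varepsilon_i=0$, such that for all real vectors $(\theta_B)$ and $(h_i)$,*
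$$\mathbb E\exp\Big(\sum_i\varepsilon_i\sum_{B\ni i}\theta_B\Big)\le e^{72J|\theta|^2},\tag{2.5}$$
$$\mathbb E\Big(\sum_i\varepsilon_ih_i\Big)^2\le144\,|h|^2.\tag{2.6}$$

This is a paired version of the theorem of Aden-Ali [1] and is not claimed as new. Since we need the running time for sparse vectors, a proof is given in the Appendix.

## 3. The balanced filter.

3.1. *The algorithm.* Particles will carry *labels* in $\{0,\dots,N-1\}$. A dyadic interval of labels is a set $\{k2^l,\dots,(k+1)2^l-1\}$ with $0\le l\le n$. Each label lies in $n+1$ of them, and each interval of labels is a disjoint union of at most $2n$ of them.

Suppose that labels have been assigned in coordinates $1,\dots,p$. A *box* consists of a set $S\in\mathcal S$ and one dyadic interval for each $j\in S$ with $j\le p$. A particle lies in the box if its labels lie in these intervals, so it lies in at most $J$ boxes. To *halve* a set of particles means to apply Lemma 2.2 to it, with these boxes and with fresh randomness.

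The input of one step is a probability measure $\pi=\sum_{i=1}^NW_i\delta_{x_i}$.

**Selection.** Label the $x_i$ by their ranks in each of the $d$ coordinates, breaking ties by index. Draw $U$ uniformly in $[0,1)$ and put
$$m_i^{(n)}=\lfloor N^2(W_1+\dots+W_i)+U\rfloor-\lfloor N^2(W_1+\dots+W_{i-1})+U\rfloor .$$
For $k=n,\dots,1$, halve the set $A_k$ of indices with $m_i^{(k)}$ odd, and put
$$m_i^{(k-1)}=\tfrac12\big(m_i^{(k)}+\varepsilon_i\mathbf 1_{A_k}(i)\big).$$
By induction $\sum_im_i^{(k)}=2^kN$, so $|A_k|$ is even. Let $\hat x_1,\dots,\hat x_N$ list each $x_i$ exactly $m_i^{(0)}$ times.

**Mutation.** Label the $\hat x_i$ by their ranks in the same way. We construct numbers $U_i^j\in[0,1]$ digit by digit. For $j=d+1,\dots,D$ and, within this loop, for $k=1,\dots,n$:

- group the particles according to the first $k-1$ binary digits of $U_i^j$;
- halve each group, using the labels in coordinates $1,\dots,j-1$;
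- let the $k$th digit of $U^j_i$ be $(1+\varepsilon_i)/2$.

Each group has $2^{n-k+1}$ members. The first $n$ digits of $U_i^j$ form the label of particle $i$ in coordinate $j$, and *each label is carried by exactly one particle*. At the end, all remaining digits are drawn independently and fairly. Let $V_i^j$ be the image of $U_i^j$ under the quantile function of $\lambda_j$. The output is
$$\nu^N=\frac1N\sum_{i=1}^N\delta_{(\hat x_i,V_i)}.$$

The boxes containing a particle can be reached at constant cost each by storing them in nested binary trees whose nodes are created when first visited. One step therefore costs $O(DnJN)$. With the standard choice, a round using $p$ labeled coordinates costs $O(N(n+1)^p)$, and the total is $O(N\log^DN)$.

The **balanced filter** starts from $\pi_0^N=\delta_{x_0}$ and $Z_0^N=1$. At time $t$ it computes $\nu_t^N$ from $\pi_{t-1}^N$ as above and sets
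$$x_{i,t}=\Gamma_t(\hat x_i,V_i),\qquad\pi_t^N=\frac{\sum_ig_t(x_{i,t})\delta_{x_{i,t}}}{\sum_ig_t(x_{i,t})},\qquad Z_t^N=Z_{t-1}^N\,\frac1N\sum_ig_t(x_{i,t}).$$
We write $\gamma_t^N=Z_t^N\pi_t^N$ and $\Delta_t=\nu_t^N-\pi_{t-1}^N\otimes\lambda$. The $\sigma$-field generated by the first $t$ steps is $\mathcal F_t$; it is trivial for $t\le0$.

3.2. *The error bounds.* The central result concerns one step, and assumes nothing about the cloud.

THEOREM 3.1. *For every input $\pi$, the error $\Delta=\nu^N-\pi\otimes\lambda$ has the following properties.*

(a) $\mathbb E\nu^N=\pi\otimes\lambda$. *Given the ancestors, each $V_i$ has law $\lambda$.*

(b) *For $F\in L^2(\pi\otimes\lambda)$,* $\;\mathbb E\Delta(F)^2\le145\,(\pi\otimes\lambda)(F^2)/N$.

(c) *If $\|F\|<\infty$, then for all $\theta\in\mathbb R$,*
$$\mathbb E\,e^{\theta\Delta(F)}\le\exp\big(62\,\theta^2J^2\|F\|^2/N^2\big).$$

For unbounded state spaces we use the following condition.

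ASSUMPTION A-1. For some integer $r>D/2$, the functions $\Gamma_t$, $g_t$ and $\psi$ are of class $C^r$, and their derivatives of orders $0,\dots,r$ grow at most polynomially. For some $K,\beta>0$ and all $R$, $\lambda(|v|>R)\le Ke^{-R^\beta}$.

Fix $T$, and put
$$F_t^\varphi=H_tL_{t,T}\varphi,\qquad e_N=|\pi_T^N(\psi)-\pi_T(\psi)|+|Z_T^N-Z_T|.$$

THEOREM 3.2. *Under Assumption A-0, $\mathbb E\gamma_T^N=\gamma_T$, and for every bounded measurable $\varphi$,*
$$\big(\mathbb E|\gamma_T^N(\varphi)-\gamma_T(\varphi)|^2\big)^{1/2}\le13\sum_{t=1}^T\inf_G\Big\{\frac{\|F_t^\varphi-G\|_{L^2(\gamma_{t-1}\otimes\lambda)}}{\sqrt N}+\frac{J\|G\|}N\Big\}.\tag{3.1}$$
*With the standard choice, the following hold.*

(i) *If $\psi$ is bounded and measurable, then $N\,\mathbb Ee_N^2\to0$.*

(ii) *Suppose that $x_0\in[0,1]^d$, that $\lambda$ is carried by $[0,1]^s$, and that $\Gamma_t$ maps $[0,1]^D$ into $[0,1]^d$. If $\Gamma_t,g_t,\psi$ are of class $C^r$ on these cubes, then*
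$$(\mathbb Ee_N^2)^{1/2}\le C\,nJ\,N^{-\min(1/2+r/D,\,1)}.$$
*Here $C$ depends only on $r,D,T$, the $C^r$ norms and a lower bound for $Z_T$.*

(iii) *If $\psi$ is bounded and all $F_t^1,F_t^\psi$ have finite grid norm, then for all $u>0$,*
$$\mathbb P(e_N>uJ/N)\le4e^{-cu^2}.$$

(iv) *Under Assumption A-1, there are $C,\kappa$ such that for all $u\ge1$,*
$$\mathbb P\big(e_N>C(n+u)^\kappa/N\big)\le e^{-u}.$$

REMARK 3.1 (Moderate deviations). In case (iii), an error larger than $xb_N/\sqrt N$ has probability at most $4\exp(-cx^2b_N^2N/J^2)$. At the speed $b_N^2$ of [12], the rate function of the balanced filter is thus infinite away from the origin.

REMARK 3.2. For $r=1$ and $s=d$, part (ii) gives a mean square error $N^{-1-1/d}$ up to logarithms, to be compared with $N^{-1-4/(d(d+4))}$ in [22]. For $r\ge d$ it gives $N^{-2}$.

3.3. *Proof of Theorem* 3.1.

STEP 1. *A martingale decomposition.* Put $f(x)=\int F(x,v)\lambda(dv)$ and $\pi^{(k)}=(2^kN)^{-1}\sum_im_i^{(k)}\delta_{x_i}$.

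At any stage of the mutation, let $\bar F_i$ be the mean of $F(\hat x_i,V_i)$ when the digits not yet chosen are treated as independent and fair. Initially $\bar F_i=f(\hat x_i)$. Round $(j,k)$ changes $\bar F_i$ by $\varepsilon_i^{j,k}h_i^{j,k}$, where $h_i^{j,k}$ is half the difference between its two possible new values. This number is known before the round. Let $\bar F_i^*$ be the value after the last round. Then
$$\begin{aligned}\Delta(F)={}&(\pi^{(n)}-\pi)(f)+\sum_{k=1}^n\frac1{2^kN}\sum_{i\in A_k}\varepsilon_i^kf(x_i)\\&+\sum_{j,k}\frac1N\sum_i\varepsilon_i^{j,k}h_i^{j,k}+\frac1N\sum_i\big(F(\hat x_i,V_i)-\bar F_i^*\big).\end{aligned}\tag{3.2}$$

The count $m_i^{(n)}$ is one of the two integers nearest to $N^2W_i$ and has mean $N^2W_i$. Every sign is fair given the earlier rounds. Hence the terms of (3.2), taken in chronological order, are martingale differences. Moreover $\mathbb E\pi^{(k)}=\pi$, and the digits of any one particle are independent and fair given the ancestors. This proves (a).

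STEP 2. *Proof of* (b). Since $\operatorname{Var}m_i^{(n)}\le N^2W_i$, the Cauchy–Schwarz inequality bounds the second moment of the first term of (3.2) by $\pi(f^2)/N$.

We have $\mathbf 1_{A_k}(i)\le m_i^{(k)}$. By (2.6), selection round $k$ therefore contributes at most
$$144\,(2^kN)^{-2}\,\mathbb E\sum_im_i^{(k)}f(x_i)^2=144\cdot2^{-k}\pi(f^2)/N .$$

The groups in a mutation round are halved independently, so round $(j,k)$ contributes at most $144N^{-2}\sum_i\mathbb E(h_i^{j,k})^2$. The summands in the last term of (3.2) are conditionally independent. Given the ancestors, the expected squared increments of $\bar F_i$, including the last one, add up to $\operatorname{Var}_\lambda F(\hat x_i,\cdot)$. The whole mutation thus contributes at most $144N^{-1}\int\operatorname{Var}_\lambda F(x,\cdot)\,\pi(dx)$.

Adding these bounds gives (b).

STEP 3. *Dyadic expansions.* By Jensen's inequality, it suffices to prove (c) for a grid function (2.2) on some $S\in\mathcal S$, with $|a|=1$ in place of $\|F\|$.

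Let $j\in S$ and let $l$ be a label. If $j\le d$, let $p_j(b,l)$ indicate whether the point of rank $l$ in coordinate $j$ has that coordinate in $I_{j,b}$. If $j>d$, let $p_j(b,l)$ be the probability that $V^j\in I_{j,b}$ when $U^j$ is uniform on $[l/N,(l+1)/N)$. Ranks and quantile functions are monotone. So in both cases there is a partition of $[0,1)$ into intervals $\tilde I_{j,b}$, some possibly empty, with
$$p_j(b,l)=N\operatorname{Leb}\big(\tilde I_{j,b}\cap[l/N,(l+1)/N)\big).$$
In particular, for each $b$ at most two labels satisfy $0<p_j(b,l)<1$.

We claim that there is a linear map $\mathsf A_j$, with values indexed by the dyadic intervals $B$, such that
$$\sum_b\alpha_b\,p_j(b,l)=\sum_{B\ni l}(\mathsf A_j\alpha)_B,\qquad|\mathsf A_j\alpha|^2\le(2n+2)|\alpha|^2.\tag{3.3}$$
The labels with $p_j(b,l)=1$ form an interval. Split it into at most $2n$ dyadic intervals and give each the coefficient $\alpha_b$. For every remaining label $l$, give $\{l\}$ the coefficient $\sum_b\alpha_bp_j(b,l)$, whose square is at most $\sum_b\alpha_b^2p_j(b,l)$. All these dyadic intervals are disjoint, and (3.3) follows.

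We need two more linear maps for $j>d$. The first is $\alpha\mapsto\sum_b\alpha_b\lambda_j(I_{j,b})$, which has norm at most $1$. For the second, let $Q$ range over the dyadic subintervals of $[0,1)$ of length $2^{1-k}$, with lower and upper halves $Q^-$ and $Q^+$. Put
$$\Xi_{j,k}(Q,b)=\frac{\operatorname{Leb}(\tilde I_{j,b}\cap Q^+)-\operatorname{Leb}(\tilde I_{j,b}\cap Q^-)}{\operatorname{Leb}(Q)}.$$
Each row has absolute sum at most $1$. Each column has at most two nonzero entries, of modulus at most $1/2$. By Schur's test, $\Xi_{j,k}$ has norm at most $1$.

STEP 4. *Proof of* (c). We bound the conditional log-Laplace transform of each term of (3.2), in units of $\theta^2/N^2$. Recall that the norm of a tensor product of linear maps is the product of their norms.

*The first term* is centered and bounded by $1/N$, since $|f|\le1$. By Hoeffding's lemma it contributes at most $1/2$.

*Selection.* Apply to $a$ the maps $\mathsf A_j$ in the state coordinates of $S$, and integrate the noise coordinates. This gives $f(x_i)=\sum_{B\ni i}\vartheta_B$, a sum over boxes, with $|\vartheta|^2\le J$. By (2.5), the selection rounds contribute at most $72J^2\sum_{k\ge1}4^{-k}=24J^2$.

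*Mutation.* If $j\notin S$, then $h_i^{j,k}=0$. Otherwise let $l_{j'}(i)$ be the labels of particle $i$, and let $Q$ be the interval defined by the first $k-1$ digits of $U_i^j$. Then
$$h_i^{j,k}=\sum_ca_c\prod_{j'\in S,\,j'<j}p_{j'}\big(c_{j'},l_{j'}(i)\big)\;\Xi_{j,k}(Q,c_j)\prod_{j'\in S,\,j'>j}\lambda_{j'}(I_{j',c_{j'}}).$$
By Step 3, $h_i^{j,k}=\sum_{B\ni i}\vartheta_B^Q$ for the particles of group $Q$, with
$$\sum_Q|\vartheta^Q|^2\le(2n+2)^p,\qquad p=\#\{j'\in S:j'<j\}.$$
By (2.5) and the independence of the groups, the mutation rounds contribute at most
$$72Jn\sum_{p<|S|}(2n+2)^p\le72J\,\frac n{2n+1}(2n+2)^{|S|}\le36J^2.$$

*The last term.* Given all labels, $(\hat x_i,V_i)$ falls in the cell $c$ with probability $\prod_{j\in S}p_j(c_j,l_j(i))$. Let $\mathcal C_i$ be the set of cells for which this probability lies strictly between $0$ and $1$. If $\mathcal C_i$ is empty, the $i$th summand vanishes. Otherwise $F(\hat x_i,V_i)^2\le\sum_{c\in\mathcal C_i}a_c^2$ almost surely.

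Each label is carried by exactly one particle, so a given cell belongs to at most $2|S|$ of the sets $\mathcal C_i$. By Hoeffding's lemma, the last term contributes at most $|S|\le J^2$.

The four contributions are deterministic and sum to at most $62J^2$. Successive conditioning proves (c). □

3.4. *Proof of Theorem* 3.2. Since $\gamma_t^N(\varphi)=Z_{t-1}^N\nu_t^N(H_t\varphi)$, telescoping gives
$$\gamma_T^N(\varphi)-\gamma_T(\varphi)=\sum_{t=1}^TZ_{t-1}^N\,\Delta_t(F_t^\varphi).\tag{3.4}$$
By Theorem 3.1(a) the terms are martingale differences, so $\mathbb E\gamma_T^N=\gamma_T$.

Write $F_t^\varphi=(F_t^\varphi-G)+G$. As $Z_{t-1}^N\le1$, Theorem 3.1(b) and unbiasedness give
$$\mathbb E\big(Z_{t-1}^N\Delta_t(F_t^\varphi-G)\big)^2\le\frac{145}N(\gamma_{t-1}\otimes\lambda)\big((F_t^\varphi-G)^2\big).$$
Theorem 3.1(c) gives $\mathbb E\Delta_t(G)^2\le124J^2\|G\|^2/N^2$. This proves (3.1).

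With $\bar\psi=\psi-\pi_T(\psi)$, we have $\gamma_T(\bar\psi)=0$ and
$$\pi_T^N(\psi)-\pi_T(\psi)=Z_T^{-1}\big\{\gamma_T^N(\bar\psi)-\pi_T^N(\bar\psi)(Z_T^N-Z_T)\big\}.\tag{3.5}$$
For bounded $\psi$, it is therefore enough to estimate (3.4) for $\varphi\in\{1,\bar\psi\}$.

(i) Linear combinations of indicators of rectangles have finite grid norm and are dense in $L^2(\gamma_{t-1}\otimes\lambda)$. Since $J/\sqrt N\to0$, the claim follows from (3.1).

(ii) The functions $F_t^\varphi$ are of class $C^r$ on $[0,1]^D$. In (3.1), take the approximation $G_k$ of Lemma 2.1 with $k=\lfloor n/D\rfloor$. Then $|F_t^\varphi-G_k|\le CN^{-r/D}$ on the cube and $\|G_k\|\le Cn\max(1,N^{1/2-r/D})$.

(iii) By Theorem 3.1(c) and $Z_{t-1}^N\le1$, the Laplace transform of (3.4) is at most $\exp(62\theta^2J^2N^{-2}\sum_t\|F_t^\varphi\|^2)$. Apply Chernoff's bound to the two choices of $\varphi$.

(iv) The class of functions in Assumption A-1 is stable under products, composition and integration against $\lambda$. It thus contains $F_t^\varphi$ for $\varphi\in\{1,\bar\psi\}$, and (2.4) gives $\|F_t^\varphi\mathbf 1_{\Lambda_R}\|\le CR^q$ for some $q$.

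The state $X_{t-1}$ is bounded by a polynomial in the norms of the noise vectors, and $\gamma_{t-1}$ is dominated by the prior law of $X_{t-1}$. Hence, for some $\beta'>0$,
$$(\gamma_{t-1}\otimes\lambda)\big(|F_t^\varphi|\mathbf 1_{\Lambda_R^c}\big)\le Ce^{-R^{\beta'}}.$$

Split (3.4) into two sums, corresponding to $\Lambda_R$ and its complement. The first is sub-Gaussian on the scale $CR^qJ/N$, as in (iii). By unbiasedness, the second has mean absolute value at most $Ce^{-R^{\beta'}}$. Take $R=C(n+u)^{1/\beta'}$ with $C$ large. By the Chernoff and Markov inequalities, each of the four sums (two for each $\varphi$) is at most $C(n+u)^\kappa/N$ outside an event of probability $e^{-u}/5$.

Finally, each of the $NT$ noise vectors used by the algorithm has law $\lambda$. Outside a fifth such event, all are bounded by $C(n+u)^{1/\beta}$, and then $|\pi_T^N(\bar\psi)|$ is bounded by a constant times a power of $n+u$. Insert these bounds in (3.5) and increase $\kappa$. □

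## 4. Extensions and lower bounds.

4.1. *Bounds that are uniform in time.* Suppose that the transition kernel $P_t$ of the state has a density $a_t$ with respect to a $\sigma$-finite measure $\mu$. The filter density $f_{T|T}$ is then approximated, as in [12, 19], by a mixture:
$$f_{T|T}^N(x')\ \propto\ g_T(x')\int a_T(x,x')\,\pi_{T-1}^N(dx).$$
Put $k_t^{x'}=H_t\big(a_{t+1}(\cdot,x')\big)$.

ASSUMPTION A-2. There are $\eta\in(0,1)$, $K,\beta>0$, $q\ge0$ and probability measures $\rho_t$, with $\rho_0=\delta_{x_0}$, such that for all $t\ge1$, $x\in\mathbb R^d$ and $R\ge1$:

- $\eta\rho_t\le P_t(x,\cdot)\le\eta^{-1}\rho_t$ and $\rho_t(g_t)\ge\eta$;
- $(\rho_{t-1}\otimes\lambda)(\Lambda_R^c)\le Ke^{-R^\beta}$;
- $x'\mapsto\|k_t^{x'}\mathbf 1_{\Lambda_R}\|$ is dominated by a measurable function with $\mu$-integral at most $KR^q$.

The first condition is the classical mixing hypothesis [10, 19]. The third can be checked with (2.4).

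THEOREM 4.1. *Under Assumptions A-0 and A-2, there is $C=C(\eta,K,\beta,q)$ such that for all $N$, $T$ and $p\ge2$,*
$$\Big(\mathbb E\|f_{T|T}^N-f_{T|T}\|_{L^1(\mu)}^p\Big)^{1/p}\le C\sqrt p\,(pn)^{q/\beta}\frac JN,\tag{4.1}$$
$$\mathbb E\Big(\frac{Z_T^N}{Z_T}\Big)^2\le\Big(1+Cn^{2q/\beta}\frac{J^2}{N^2}\Big)^T.\tag{4.2}$$
*The bound* (4.1) *also holds for $|\pi_T^N(\psi)-\pi_T(\psi)|$ if $|\psi|\le1$ and $\|\mathbf 1_{\Lambda_R}H_T\psi\|\le KR^q$ for all $R\ge1$.*

REMARK 4.1. When $q=0$, (4.1) is a Gaussian deviation bound on the scale $J/N$, valid at all times. By (4.2), the unbiased estimate $Z_T^N$ has bounded relative variance as soon as $N\ge\sqrt T(\log T)^{D+q/\beta}$. With independent sampling, $N$ must in general be of order $T$ [6, 7].

PROOF OF THEOREM 4.1. STEP 1. *Local errors.* Put
$$\mathcal E_t=\int|\Delta_t(k_t^{x'})|\,\mu(dx'),\qquad\tau_t=(\pi_{t-1}^N\otimes\lambda)(\Lambda_R^c).$$
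Split $k_t^{x'}$ according to $\Lambda_R$ and its complement. For the first part, use Theorem 3.1(c) and Minkowski's integral inequality. Since $\int k_t^{x'}\mu(dx')\le1$, the second part contributes at most $\nu_t^N(\Lambda_R^c)+\tau_t$. Here $\nu_t^N(\Lambda_R^c)$ lies in $[0,1]$ and has conditional mean $\tau_t$. Hence
$$\mathbb E(\mathcal E_t^p\mid\mathcal F_{t-1})^{1/p}\le C\sqrt p\,R^qJ/N+2\tau_t^{1/p}.\tag{4.3}$$

For $t\ge2$, we have $\pi_{t-1}^N\le\sum_i\delta_{x_{i,t-1}}$. Given $\mathcal F_{t-2}$, the right side has mean $N\pi_{t-2}^NP_{t-1}\le N\rho_{t-1}/\eta$. Therefore
$$\mathbb E(\tau_t\mid\mathcal F_{t-2})\le KN\eta^{-1}e^{-R^\beta},\tag{4.4}$$
and this also holds for $t=1$. With $R^\beta=(p+1)n$, the $L^p$ norm of $\mathcal E_t$ is bounded by the right side of (4.1).

STEP 2. *Propagation.* We use the stability argument of [10]. Put $h_t=L_{t,T}1$. The mixing condition gives $L_t1\ge\eta^2$ and $\inf h_t\ge\eta^2\sup h_t$. For a nonzero finite measure $m$, define the probability measure
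$$\Psi_t(m)(\varphi)=m(g_tL_{t,T}\varphi)/m(g_th_t).$$
It is obtained by normalizing $g_th_tm$ and applying the Markov kernels $P_j(x,dx')g_j(x')h_j(x')/h_{j-1}(x)$ for $t<j\le T$. Each of these kernels dominates $\eta^2$ times a fixed probability measure. In total variation norm, therefore,
$$\|\Psi_t(m)-\Psi_t(m')\|_1\le\frac{2(1-\eta^2)^{T-t}}{\eta^2\,m'(g_t)}\|m-m'\|_1.\tag{4.5}$$

The measure $(f_{T|T}^N-f_{T|T})\,d\mu$ is the sum over $1\le t<T$ of
$$\Psi_{t+1}(\pi_t^NP_{t+1})-\Psi_t(\pi_{t-1}^NP_t)=\Psi_{t+1}(m)-\Psi_{t+1}(m'),$$
where $m$ and $m'$ have the densities $\nu_t^N(k_t^{x'})$ and $(\pi_{t-1}^N\otimes\lambda)(k_t^{x'})$. We have $\|m-m'\|_1=\mathcal E_t$ and $m'(g_{t+1})=\pi_{t-1}^N(L_tL_{t+1}1)\ge\eta^4$. Thus
$$\|f_{T|T}^N-f_{T|T}\|_{L^1(\mu)}\le2\eta^{-6}\sum_{t<T}(1-\eta^2)^{T-t-1}\mathcal E_t,$$
and (4.1) follows.

For the last assertion of the theorem, note that
$$\Big|\pi_T^N(\psi)-\int\psi f_{T|T}^N\,d\mu\Big|\le\eta^{-2}\big(|\Delta_T(H_T\psi)|+\mathcal E_T\big).$$
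The proof of (4.3) applies to $\Delta_T(H_T\psi)$ as well.

STEP 3. *The likelihood.* The martingale $M_t=\gamma_t^N(h_t)/Z_T$ goes from $M_0=1$ to $M_T=Z_T^N/Z_T$, and
$$\frac{M_t}{M_{t-1}}=\frac{\nu_t^N(H_th_t)}{\pi_{t-1}^N(L_th_t)}.$$
We have $H_th_t=\int k_t^{x'}\phi(x')\mu(dx')$, where $\phi=g_{t+1}h_{t+1}$ if $t<T$ and $\phi=1$ if $t=T$. The denominator is at least $\eta^6\sup\phi$. Hence
$$M_t/M_{t-1}\le\eta^{-6},\qquad|M_t/M_{t-1}-1|\le\eta^{-6}\mathcal E_t.$$
Take $p=2$ and $R^\beta=3n$ in (4.3). This gives
$$\mathbb EM_t^2\le\big(1+Cn^{2q/\beta}J^2/N^2\big)\mathbb EM_{t-1}^2+C\,\mathbb E(M_{t-1}^2\tau_t).$$
For $t\ge2$, the bound $M_{t-1}\le\eta^{-6}M_{t-2}$ and (4.4) yield
$$\mathbb E(M_{t-1}^2\tau_t)\le CN^{-2}\,\mathbb EM_{t-2}^2\le CN^{-2}\,\mathbb EM_{t-1}^2 .$$
For $t=1$ the outer inequality follows directly from (4.4). Iterating proves (4.2). □

4.2. *Bounds that do not depend on the dimension.* The freedom to choose $\mathcal S$ lets us balance only the important groups of coordinates. This follows the idea of weighted spaces [26], and of its use for holomorphic integrands [11].

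Fix positive numbers $w_1,w_2,\dots$ with $w_j=O(j^{-b})$ for every $b$. Equip $\mathbb C^d$ with the norm $|x|_w=\sum_jw_j|x^j|$, and $\mathbb C^d\times\mathbb C^d$ with $|x|_w+|v|_w$.

ASSUMPTION A-3. We have $s=d$ and $x_0\in[0,1]^d$, the law $\lambda$ is carried by $[0,1]^d$, and $\Gamma_t$ maps $[0,1]^{2d}$ into $[0,1]^d$. There are $\delta>0$ and $K\ge1$ such that $\Gamma_t,g_t,\psi$ extend holomorphically to the open $\delta$-neighborhoods of these cubes. There $\Gamma_t$ is $K$-Lipschitz and $|g_t|,|\psi|\le K$. On the cube, $g_t\ge1/K$.

THEOREM 4.2. *Assume A-0 and A-3, and let $\epsilon>0$. There is a family $\mathcal S$, depending only on $N,d,\epsilon$, for which*
$$J\le CN^\epsilon,\qquad(\mathbb Ee_N^2)^{1/2}\le CN^{-1+\epsilon}.$$
*The constant $C$ depends only on $\epsilon,T,K,\delta$ and $(w_j)$. One step costs at most $Cd\,N^{1+\epsilon}\log N$ operations.*

PROOF. Let $F=F_t^\varphi$ with $\varphi\in\{1,\bar\psi\}$, and put $\delta'=\delta K^{-T}$. A trajectory started within $\delta'$ of the cube and driven by real noise stays within $\delta$ of it for $T$ steps. So $F$ is holomorphic and bounded by $2K^{T+1}$ on the $\delta'$-neighborhood of the cube.

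Give the $j$th state coordinate the index $2j-1$ and the $j$th noise coordinate the index $2j$; both have weight $w_j$. Let $\iota(S)$ be the product of the indices of the elements of $S$. Then
$$\iota(S)\ge|S|!,\qquad\sum_S\iota(S)^{-2}\le\prod_{k\ge1}(1+k^{-2})<4.$$

Apply Cauchy's inequality on the polydisc with radius $\delta'/(2|S|w)$ in each coordinate of $S$, where $w$ is the weight of that coordinate. Since $|S|^{|S|}\le e^{|S|}\iota(S)$, we obtain on the cube, for every $b$,
$$|\partial_SF|\le C\,\iota(S)\prod_S(2ew/\delta')\le C_b\,\iota(S)^{-b}.$$
The constant $C_b$ does not depend on $d$, because $2e(2j)^{b+1}w_j/\delta'>1$ for only finitely many $j$.

Let $\alpha=\epsilon/5$ and $\mathcal S=\{S:\iota(S)\le N^\alpha\}$. This family has at most $4N^{2\alpha}$ members. The inequality $y^k\le(k!)^2e^{2\sqrt y}$ then gives
$$J\le4N^{4\alpha}e^{2\sqrt{2n+2}}\le CN^\epsilon.$$

With the notation (2.3), put $G=\sum_{S\in\mathcal S}F_S$. Then $\|G\|\le4C_2$. On the cube, $|F-G|\le4C_bN^{-\alpha(b-2)}$, which is at most $C/N$ for $b$ large. Now use (3.1), (3.5) and $Z_T\ge K^{-T}$. □

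4.3. *Lower bounds.* A *method* here is any randomized, possibly adaptive algorithm that evaluates each $\Gamma_t$ and each $g_t$ at most $N$ times. Its other computations are free.

We use Bakhvalov's theorem [4] (see also [24]): a randomized algorithm that uses $N$ values of $F$ has worst-case root mean square error at least $c(r,D)N^{-1/2-r/D}$ for the integral of $F$ over $[0,1]^D$, as $F$ ranges over the unit ball of $C^r([0,1]^D)$.

PROPOSITION 4.3. (a) *Let $s\ge d$ and $T=2$. Over the models of Theorem* 3.2(ii) *with $Z_T=1$ and $C^r$ norms bounded by a suitable constant, every method has worst-case root mean square error at least $cN^{-1/2-r/D}$.*

(b) *Over the models satisfying A-0 and A-2 with $q=0$ and suitable fixed constants, every method has worst-case mean error at least $1/(72N)$ for $\pi_2(\chi)$, where $\chi$ is a fixed function with $|\chi|=1$.*

PROOF. (a) Let $\lambda$ be uniform, $g_t=1$ and $\psi(x)=x^1$. Let $\Gamma_1(x,v)$ consist of the first $d$ coordinates of $v$, and let $\Gamma_2=((1+F)/2,0,\dots,0)$. Then $\pi_2(\psi)=(1+\int F)/2$, and Bakhvalov's theorem applies.

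(b) Take $d=s=1$, $x_0=0$, and let $\lambda=\mu$ be uniform on $[0,1)$. Put $\chi=1$ on $(-\infty,1/2)$ and $\chi=-1$ elsewhere. Let $X_1=V_1$. For $t\ge2$ let $a_t(x,x')=1+\chi(x)\chi(x')/2$, realized through its quantile function, and let $g_t=1/2$.

Finally let $g_1=1/2+\mathbf 1_I/4$, where $I$ is either empty or one of $2N$ equal half-open intervals tiling $[0,1/2)$. The $k_t^{x'}$ are bounded grid functions with a bounded number of cells, so A-2 holds with $q=0$ and universal constants.

If $I$ is empty, then $\pi_2(\chi)=0$. Otherwise $\pi_2(\chi)=1/(16N+2)\ge1/(18N)$. Run the method with $I$ empty. One of the $2N$ intervals is then probed with probability at most $1/2$. When it is not probed, the method gives the same output for the model with that interval. The two mean errors therefore sum to at least $1/(36N)$. □

## 5. Examples.

*Nonlinear models with Gaussian noise.* Let
$$X_t=m_t(X_{t-1})+\Sigma_t(X_{t-1})V_t,\qquad Y_t=o_t(X_t)+V_t',$$
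with standard normal vectors $V_t,V_t'$. If $m_t,\Sigma_t,o_t$ are smooth with polynomially growing derivatives, then A-0 and A-1 hold for every polynomial $\psi$. By Theorem 3.2(iv), posterior moments are computed with error $N^{-1}$ up to logarithms. The matrix $\Sigma_t$ may be singular, and the dynamics need not be stable.

*Multivariate stochastic volatility.* Keep the same state equation and let $Y_t^j=\exp(X_t^j)V_t'^j$. If all $y_t^j\ne0$, then
$$g_t(x)\propto\prod_j\exp\big(-x^j-(y_t^j)^2e^{-2x^j}/2\big)$$
is bounded together with all its derivatives. The same conclusion holds.

*A model with bounds uniform in time and in the data.* Let $X_t=m(X_{t-1})+V_t$ and $Y_t=o(X_t)+V_t'$, where all noise coordinates are standard logistic. Assume that $m$ and $o$ are of class $C^{d+1}$ and bounded together with their derivatives.

PROPOSITION 5.1. *After rescaling $g_t$, Assumptions A-0 and A-2 hold with $\beta=1$, $q=d+1$ and constants that do not depend on the observations.*

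PROOF. A product $\mathsf p$ of logistic densities satisfies $|\partial^\alpha\mathsf p|\le C_\alpha\mathsf p$ and $\mathsf p(x+x')\le e^{C|x'|}\mathsf p(x)$. Hence $g_t(x)=\mathsf p(y_t-o(x))/(C\mathsf p(y_t))$ takes values in $[c,1]$ and has bounded derivatives, uniformly in $y_t$. The first two conditions of A-2 hold with $\rho_t=\mathsf p\,dx$. The derivatives of $k_t^{x'}$ up to order $d+1$ are bounded by $C\mathsf p(x')$. Since $d+1>D/2$, (2.4) gives the third condition. □

*A model of arbitrary dimension.* Let $w_j=2^{-j}$, let $\sigma(y)=1/(1+e^{-y})$, and let $|c_{jk}|\le1$. With $V_t$ uniform on $[0,1]^d$ and $V_t'$ standard normal, put
$$X_t^j=\tfrac12\,\sigma\Big(\sum_kc_{jk}w_kX_{t-1}^k\Big)+\tfrac12V_t^j,\qquad Y_t=\sum_jw_jX_t^j+V_t'.$$
The derivative of $\sigma$ is bounded on the strip $|\operatorname{Im}y|<1$. So A-3 holds for $\psi(x)=x^1$, with $\delta=1$ and with $K$ depending only on $\max_{t\le T}|y_t|$. The error is $O(N^{-1+\epsilon})$ uniformly in $d$.

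## APPENDIX

PROOF OF LEMMA 2.2. We follow the idea of [1], which is to couple three of the Gaussian-preserving walks introduced in [23].

STEP 1. *One walk.* For $z\in\mathbb R$, put
$$p^\pm(z)=\tfrac13\min\big(1,e^{\mp z-1/2}\big),\qquad\delta(z)=p^+(z)+p^-(z)-\tfrac13.$$
The chain that moves from $z$ to $z\pm1$ with probability $p^\pm(z)$, and otherwise stays at $z$, is a Metropolis chain for $\mathcal N(0,1)$. It therefore preserves this law.

We have $0\le\delta\le\min(p^+,p^-)\le1/3$. The upper bounds are clear. For $|z|\ge1/2$ one of $p^\pm$ equals $1/3$, and for $|z|<1/2$ we have $p^++p^-\ge\frac23e^{-1/2}>\frac13$.

STEP 2. *Three walks.* Given $z_1,z_2,z_3$, write $p_j^\pm=p^\pm(z_j)$ and $\delta_j=\delta(z_j)$, with indices taken modulo $3$. Draw independent signs $\omega_j$ with $\mathbb P(\omega_j=\pm1)=3(p_j^\pm-\delta_j/2)$. Independently, choose one of the nine cases below, three for each $j$. Their probabilities are nonnegative and sum to one.

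| Probability | $(\zeta_j,\zeta_{j+1},\zeta_{j+2})$ |
|---|---|
| $\delta_j/2$ | $(-\omega_{j+1},\ \omega_{j+1},\ \omega_{j+2})$ |
| $\delta_j/2$ | $(\omega_{j+1},\ 0,\ 0)$ |
| $1/3-(\delta_{j+1}+\delta_{j+2})/2$ | $(\omega_j,\ 0,\ 0)$ |

In every case $\zeta_1+\zeta_2+\zeta_3\in\{-1,1\}$. The first two cases with index $j$ together give $\zeta_j$ each sign with probability $\delta_j/2$. The cases that set $\zeta_j=\omega_j$ have total probability $1/3$, and in all others $\zeta_j=0$. Hence $\mathbb P(\zeta_j=\pm1)=p^\pm(z_j)$.

STEP 3. *Signing unit vectors.* Let $u_1,\dots,u_M$ be fixed unit vectors, and let $G_1^0,G_2^0,G_3^0$ be independent standard Gaussian vectors. At step $m$, apply Step 2 to $z_j=\langle G_j^{m-1},u_m\rangle$ and set
$$G_j^m=G_j^{m-1}+\zeta_ju_m,\qquad\epsilon_m=\zeta_1+\zeta_2+\zeta_3.$$

Given the past, the law of $\zeta_j$ depends only on $z_j$. If $G_j^{m-1}$ is standard Gaussian, then $z_j$ is independent of its component orthogonal to $u_m$. By Step 1 and induction, every $G_j^m$ is standard Gaussian.

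Since $\epsilon_mu_m=\sum_j(G_j^m-G_j^{m-1})$, we have $\mathbb E\epsilon_m=0$. Also, $\sum_m\epsilon_mu_m=\sum_j(G_j^M-G_j^0)$ is a sum of six standard Gaussian vectors. Hölder's inequality gives
$$\mathbb E\exp\Big\langle\xi,\sum_m\epsilon_mu_m\Big\rangle\le e^{18|\xi|^2}.\tag{A.1}$$

STEP 4. *Conclusion.* Split $A$ into pairs $(i_m,i_m')$ and put $\phi(i)=J^{-1/2}(\mathbf 1\{i\in B\})_B$. As in [17], give each pair a coordinate of its own:
$$u_m=\Big(\tfrac12\big(\phi(i_m)-\phi(i_m')\big),\ r_m\mathbf e_m\Big),$$
where $\mathbf e_m$ is the $m$th basis vector and $r_m>0$ makes $|u_m|=1$. Since $|\phi(i_m)-\phi(i_m')|^2\le2$, we have $r_m^2\ge1/2$. Set $\varepsilon_{i_m}=\epsilon_m$ and $\varepsilon_{i_m'}=-\epsilon_m$.

Taking $\xi=(2\sqrt J\theta,0)$ in (A.1) gives (2.5). Taking $\xi=t\,\big(0,((h_{i_m}-h_{i_m'})/r_m)_m\big)$ gives $\mathbb E\exp(t\sum_i\varepsilon_ih_i)\le e^{72t^2|h|^2}$, and (2.6) follows by letting $t\to0$.

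Each $u_m$ has at most $2J+1$ nonzero coordinates, and a coordinate of $G_j^0$ need only be drawn when it is first used. The cost is therefore $O(J|A|)$. □
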